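\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[titletoc,title]{appendix}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{axiominner}{Axiom}
\newenvironment{axiom}[1]{\renewcommand\theaxiominner{#1}\axiominner}{\endaxiominner}

\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}[1]{\succcurlyeq_*^{(#1)}}

\title{How Many Alternatives Does Context-Dependent Aggregation Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peitler and Schlag characterize two relative utilitarian rules by relaxing Arrow's independence conditions. For $n$ individuals, they require $2n+4$ alternatives. We determine the exact requirement. It is $5$, $8$ and $10$ for $n=2,3,4$, and $2n+3$ for $n\geq5$. We also describe all rules that satisfy either set of axioms when there are at least five alternatives. In particular, the menu-contingent axioms then force relative utilitarianism on every menu except the set of all alternatives, however large the population. For $n\geq 3$, five cannot be replaced by four.
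\end{abstract}

\section{Introduction}

When do principles of preference aggregation leave a social planner with only one way to weigh conflicting interests? \citet{arrow1963} shows that they may leave none. \citet{ps2026} locate the difficulty in two conditions that exclude context: the planner may not use preferences over alternatives outside the menu, and may not let the menu affect a comparison. They relax one condition at a time, while asking the planner to be rational, Paretian and anonymous. Either relaxation leads to a single rule, which rescales each individual's utility to the unit interval and adds up. The rescaling is relative to the menu in one case and to the set $A$ of all possible alternatives in the other.

These characterizations assume $|A|\geq 2n+4$, where $n$ is the number of individuals. Peitler and Schlag also show that they fail when $|A|\leq 2n$. This leaves two questions. The first is where the boundary lies. The second is what the axioms imply below the boundary, which is where most collective decisions are made. An electorate of a thousand rarely contemplates two thousand candidates.

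An example shows what can go wrong. Figure \ref{fig:example} gives the utilities of three individuals for seven alternatives, so $|A|=2n+1$.
\begin{figure}[h]
\centering
\begin{tabular}{c|ccccccc}
 & $a$ & $b$ & $c$ & $d$ & $e$ & $f$ & $g$\\ \hline
$u_1$ & 1 & 0 & .25 & .75 & .25 & .75 & .9\\
$u_2$ & .25 & .75 & 1 & 0 & .25 & .75 & .9\\
$u_3$ & .75 & .25 & .75 & .25 & 0 & 1 & .5\\ \hline
$u_1+u_2+u_3$ & 2 & 1 & 2 & 1 & .5 & 2.5 & 2.3\\
$3u_1+3u_2+u_3$ & 4.5 & 2.5 & 4.5 & 2.5 & 1.5 & 5.5 & 5.9
\end{tabular}
\caption{Two evaluations that differ only in their treatment of $g$.}
\label{fig:example}
\end{figure}
Each of $a$ to $f$ is somebody's unique best or unique worst alternative. Removing it changes the context, so the axioms connect the full menu only to the menu without $g$. On that menu the last two rows describe the same preference over lotteries. A planner can therefore use the last row at this profile and its permutations whenever all seven alternatives are feasible, and use the rescaled sum in all other situations. She violates no axiom, yet she selects $g$ instead of $f$.

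We show that, from five alternatives on, all departures from relative utilitarianism are of this kind. Under the menu-contingent axioms, every menu other than $A$ must be evaluated by the rescaled sum, for any $n$. The only freedom is in the evaluation of $A$ itself, and we describe it completely. The same description applies to the setting-contingent axioms. We then determine when this freedom disappears, which gives the exact number of alternatives needed for both characterizations.

\subsection{Literature}

The framework and the axioms are those of \citet{ps2026}. Our Theorem \ref{thm:threshold} sharpens their Theorems 1 and 2 and closes the gap left by their Proposition 2. We also borrow from their proofs. They rename alternatives by introducing copies, they add an alternative that is best for everybody, and they assemble a representation from its restrictions to smaller sets. Their main construction adds one further alternative for each individual. Ours never needs more than one alternative outside the menu once the menu has four elements, and this is why its requirement does not grow with $n$.

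In a multi-profile setting, relative utilitarianism is also characterized by \citet{dm1999}, \citet{bc2017} and \citet{marchant2019}, each with different axioms. \citet{dm1999} use a weaker independence axiom, together with continuity and monotonicity conditions that are not imposed here. For single-profile characterizations, see \citet{karni1998} and \citet{segal2000}.

The idea that alternatives should not matter when they leave everyone's best and worst utility unchanged appears as \textit{independence of inessential expansions} in \citet{sprumont2013,sprumont2019}. \citet{peitler2026} uses a related condition in bargaining. The one outside result in our proofs is the aggregation theorem of \citet{harsanyi1955}, in the version with positive weights given by \citet{dmm1995}.

\section{Axiomatization}\label{sec:axioms}

Let $N=\{1,\dots,n\}$ be the individuals and $A$ a finite set of alternatives. We assume $n\geq2$ and $|A|\geq2$, since otherwise the Pareto principle determines the rule. Write $\triangle S$ for the lotteries over $S\subseteq A$. A \textit{profile} $R$ lists a von Neumann-Morgenstern (vNM) preference on $\triangle A$ for each individual, and all profiles are allowed. A \textit{state} $(S,R)$ consists of a non-empty \textit{menu} $S\subseteq A$ and a profile. An \textit{aggregation rule} specifies in each state a binary relation $\ev{S,R}$ on $\triangle S$, the \textit{evaluation}. Relations or profiles \textit{agree on} $B$ if they coincide on $\triangle B$. A function on $S$ \textit{represents} a relation on $\triangle S$ if its expectation does.

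\begin{definition}
A set $B\subseteq S$ \textit{spans} $S$ under $R$ if, for each individual, it contains one of her best and one of her worst alternatives in $S$.
\end{definition}

Equivalently, every alternative in $S\setminus B$ is \textit{comparable} relative to $B$ in the sense of \citet{ps2026}: each individual is indifferent between it and some lottery over $B$. In this language, their axioms read as follows. The first three are common to both characterizations.

\begin{axiom}{RA}[Rationality]
Every evaluation is a vNM preference.
\end{axiom}

\begin{axiom}{SP}[Strong Pareto]
Let $x,y\in\triangle S$. If everybody weakly prefers $x$ to $y$ under $R$, so does $\ev{S,R}$. The evaluation is strict if, moreover, somebody's preference is strict.
\end{axiom}

\begin{axiom}{AN}[Anonymity]
Permuting the individual preferences in $R$ leaves $\ev{S,R}$ unchanged.
\end{axiom}

The \textit{menu-contingent axioms} are RA, SP, AN and the next two.

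\begin{axiom}{IIA}[Independence of Irrelevant Alternatives]
Profiles that agree on $S$ yield the same evaluation of $S$.
\end{axiom}

\begin{axiom}{MICA}[Menu Independence of Comparable Alternatives]
If $B$ spans $S$ under $R$, then $\ev{B,R}$ is the restriction of $\ev{S,R}$ to $\triangle B$.
\end{axiom}

The \textit{setting-contingent axioms} are RA, SP, AN and the next two.

\begin{axiom}{IICA}[Independence of Irrelevant Comparable Alternatives]
Let $S\subseteq B\subseteq A$. If two profiles agree on $B$, and $B$ spans $A$ under both, then they yield the same evaluation of $S$.
\end{axiom}

\begin{axiom}{MI}[Menu Independence]
If $B\subseteq S$, then $\ev{B,R}$ is the restriction of $\ev{S,R}$ to $\triangle B$.
\end{axiom}

Call an individual \textit{concerned} in $(S,R)$ if she is not indifferent on $S$, and let $J(S,R)$ be the set of concerned individuals. For $i\in J(S,R)$, let $u_i^{S,R}$ be her vNM utility on $S$, scaled to have minimum $0$ and maximum $1$. For all other $i$, let $u_i^{S,R}=0$. Define
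\[
W^{S,R}:=\sum_{i\in N}u_i^{S,R}.
\]
\textit{Menu-contingent utilitarianism} evaluates $(S,R)$ by $W^{S,R}$. \textit{Setting-contingent utilitarianism} evaluates it by the restriction of $W^{A,R}$ to $S$.

An alternative $a$ is \textit{dispensable} under $R$ if $A\setminus\{a\}$ spans $A$. Otherwise it is \textit{essential}, which means that it is somebody's unique best or unique worst alternative. Denote the two sets by $D(R)$ and $E(R)$. Clearly $|E(R)|\leq 2n$.

\begin{definition}\label{def:adm}
A relation on $\triangle A$ is \textit{admissible} at $R$ if it is represented by $\sum_{i}\mu_iu_i^{A,R}$ for some strictly positive weights $\mu_i$ and if, for every $a\in D(R)$, its restriction to $\triangle(A\setminus\{a\})$ is represented by $W^{A,R}$.
\end{definition}

We can now describe all rules that satisfy either set of axioms.

\begin{theorem}[Menu-Contingent Rules]\label{thm:menu}
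Let $|A|\geq5$. An aggregation rule satisfies the menu-contingent axioms if and only if
\begin{enumerate}
\item[(i)] $\ev{S,R}$ is represented by $W^{S,R}$ in every state with $S\neq A$, and
\item[(ii)] for every $R$, $\ev{A,R}$ is admissible at $R$ and is unchanged when $R$ is permuted.
\end{enumerate}
\end{theorem}

\begin{theorem}[Setting-Contingent Rules]\label{thm:setting}
Let $|A|\geq5$. An aggregation rule satisfies the setting-contingent axioms if and only if it satisfies (ii) and every $\ev{S,R}$ is the restriction of $\ev{A,R}$ to $\triangle S$.
\end{theorem}

The ``if'' parts hold for every $A$. The relation represented by $W^{A,R}$ is always admissible, and permuting $R$ does not change the admissible relations. Thus a rule amounts to a free choice of one admissible relation for each profile, up to permutation. This choice is unconstrained beyond SP when nothing is dispensable, and it narrows quickly as alternatives become dispensable.

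\begin{proposition}\label{prop:adm}
Let $|A|\geq5$. The only admissible relation at $R$ is the one represented by $W^{A,R}$ if $|D(R)|\geq3$, or if $|D(R)|=2$ and $W^{A,R}$ is not constant on $E(R)$.
\end{proposition}

We prove these three results in Appendix \ref{app:A}. Since $|D(R)|\geq|A|-2n$, they show that $2n+3$ alternatives always suffice for uniqueness. Small societies need fewer. Define
\[
\tau(2):=5,\qquad \tau(3):=8,\qquad \tau(4):=10,\qquad \tau(n):=2n+3\quad\text{for } n\geq5.
\]

\begin{theorem}[Exact Threshold]\label{thm:threshold}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Menu-contingent utilitarianism is the only rule that satisfies the menu-contingent axioms.
\item[(b)] Setting-contingent utilitarianism is the only rule that satisfies the setting-contingent axioms.
\item[(c)] $|A|\geq\tau(n)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:B}. The hypothesis of the first two theorems is sharp as well, as we show in Appendix \ref{app:C}.

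\begin{proposition}\label{prop:five}
If $n=2$ or $|A|=2$, Theorems \ref{thm:menu} and \ref{thm:setting} hold without the hypothesis $|A|\geq5$. If $n\geq3$ and $|A|\in\{3,4\}$, the conclusions of both theorems fail.
\end{proposition}

\subsection{Discussion}

Anonymity plays a limited role in these results. A \textit{weight system} $\lambda$ assigns strictly positive weights $(\lambda_i^J)_{i\in J}$ to each non-empty $J\subseteq N$. Put
\[
W_\lambda^{S,R}:=\sum_{i\in J}\lambda_i^Ju_i^{S,R},\qquad\text{where } J=J(S,R),
\]
and define \textit{$\lambda$-admissibility} by using $W_\lambda^{A,R}$ in place of $W^{A,R}$ in Definition \ref{def:adm}.

\begin{proposition}\label{prop:weights}
Let $|A|\geq5$.
\begin{enumerate}
\item[(a)] A rule satisfies RA, SP, IIA and MICA if and only if there is a weight system $\lambda$ such that $W_\lambda^{S,R}$ represents $\ev{S,R}$ whenever $S\neq A$, and every $\ev{A,R}$ is $\lambda$-admissible at $R$.
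\item[(b)] For each such rule to be represented by some $W_\lambda$ in all states, it is necessary and sufficient that $|A|\geq\tau(n)$ if $n\neq4$, and that $|A|\geq11$ if $n=4$.
\end{enumerate}
\end{proposition}

So the weights on menus other than $A$ can depend only on who is concerned, even without AN. Anonymity makes them equal, and it lowers the threshold only when there are exactly four individuals. We prove (a) in Appendix \ref{app:A} and (b) in Appendix \ref{app:B}.

\section{Sketch of Proof}

We begin with part (i) of Theorem \ref{thm:menu}. After rescaling, a menu is a set of points in a unit cube that touches every facet. By IIA and MICA, we may add and delete points without affecting the evaluation of the others, provided that every facet remains touched and that there are never more than $|A|$ points.

The two corners $\zero$ and $\one$ touch all facets by themselves. In menus that contain both, each point of the cube therefore has a social utility that does not depend on the rest of the menu. This utility is affine, because a menu has room for the two corners, two further points and a mixture of those points. The same affine function then governs menus that contain any other pair of opposite corners. It also governs a menu $S\neq A$ that contains just one corner, since the opposite corner can be added.

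Now take any menu $S\neq A$ and one of its points. Some corner lies on all the facets on which this point lies. Add that corner and delete the point. The new menu contains a corner, so its evaluation is known, and the evaluation of the points that stayed has not changed. Repeating this for each point of $S$ gives overlapping pieces that determine the evaluation of $S$.

Theorem \ref{thm:setting} follows because the two sets of axioms place identical restrictions on the evaluation of $A$.

For Theorem \ref{thm:threshold}, the critical cases are $|A|=2n+1$ and $|A|=2n+2$, with $2n$ essential alternatives. Their utility vectors can lie in a plane. If $n\geq3$, a single dispensable alternative can lie off that plane, as in Figure \ref{fig:example}. With two dispensable alternatives, an ambiguity remains only if the sum of utilities is constant on the essential ones, and some other weighted sum is constant there too. We show that this is possible exactly when $n\geq5$.

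\section{Applications}

We revisit finite versions of the three applications in \citet{ps2026}. In each, the rule is defined on all profiles and we ask what it must prescribe at the profile of interest.

\subsection{Consumer Welfare}

Two groups of consumers each face a price from a common finite grid with at least three prices, and $A$ is the set of price pairs. Each consumer cares only about the price for her own group and prefers it lower. The pair of lowest prices and the pair of highest prices span $A$, so at least seven pairs are dispensable. By Theorem \ref{thm:setting} and Proposition \ref{prop:adm}, the setting-contingent axioms require every policy comparison to be made by $W^{A,R}$. The number of consumers is irrelevant.

\subsection{Intertemporal Welfare}

Let the individuals be the $n$ successive selves of a decision maker, and let $A$ be a finite set of at least five consumption plans. Suppose that one of the plans is unaffordable. By Theorem \ref{thm:menu}, the menu-contingent axioms require the affordable plans to be ranked by the rescaled sum of the selves' utilities, however long the horizon.

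\subsection{Bargaining}

An arbitrator's menu consists of the alternatives that every party finds at least as good as disagreement. Suppose that there are at least five possible alternatives, and that some party would reject one of them. Then the menu differs from $A$. Under the menu-contingent axioms, the arbitrator must maximize the sum of the concerned parties' gains over disagreement, each divided by that party's largest gain in the menu.

\section{Conclusion}

The axioms of \citet{ps2026} single out their two rules precisely when $|A|\geq\tau(n)$. With five or more alternatives, this dependence on the population comes entirely from evaluating $A$ at profiles where at most two alternatives are dispensable. For $n\geq3$ and $|A|\in\{3,4\}$, we have shown that further rules exist, but we have not listed all of them.

\begin{appendices}

\section{}\label{app:A}

Here we prove Theorems \ref{thm:menu} and \ref{thm:setting}, Proposition \ref{prop:adm} and Proposition \ref{prop:weights}(a). Throughout the appendices, $m:=|A|$. We use the following known result.

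\medskip\noindent\textbf{Harsanyi's theorem} \citep{harsanyi1955,dmm1995}. Let $S$ be finite and let $u_1,\dots,u_n$ be vNM utility functions on $S$. A vNM preference on $\triangle S$ satisfies the strong Pareto condition if and only if it is represented by $\sum_i\mu_iu_i$ for some $\mu_1,\dots,\mu_n>0$.

\medskip For real functions $w$ and $f$, write $w\approx f$ on $B$ if $w=\alpha f+\beta$ on $B$ for some $\alpha>0$ and $\beta\in\mathbb R$. This holds exactly when $w$ and $f$ represent the same relation on $\triangle B$.

\begin{lemma}\label{lem:glue}
Let $w$ and $f$ be real functions on a finite set $X$.
\begin{enumerate}
\item[(a)] If $w\approx f$ on $B$ and on $C$, and $f$ is not constant on $B\cap C$, then $w\approx f$ on $B\cup C$.
\item[(b)] If $|X|\geq4$ and $w\approx f$ on $X\setminus\{x\}$ for three different $x\in X$, then $w\approx f$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
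In (a), two points of $B\cap C$ with different values of $f$ determine $\alpha$ and $\beta$. In (b), call the three points $x,y,z$. If $f$ is not constant on one of $X\setminus\{x,y\}$, $X\setminus\{x,z\}$ and $X\setminus\{y,z\}$, apply (a). Otherwise $f$ is constant on $X$, because these three sets cover $X$ and have a common point. Then $w$ is constant on the overlapping sets $X\setminus\{x\}$ and $X\setminus\{y\}$, and hence on $X$.
\end{proof}

Fix a rule that satisfies RA, SP, IIA and MICA, and fix a non-empty $J\subseteq N$. Let $K:=[0,1]^J$, with unit vectors $e_i$ and constant vectors $\zero$ and $\one$. A finite set $X\subseteq K$ is \textit{full} if every coordinate takes both values $0$ and $1$ on $X$. A \textit{labeling} of a full set $X$ is an injection $\ell:X\to A$. Given a labeling, choose a profile in which each $i\in J$ has utility $x_i$ for $\ell(x)$ and everybody else is indifferent. The evaluation of the menu $\ell(X)$ defines a relation on $\triangle X$. By IIA, this relation does not depend on the choice of the profile.

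\begin{lemma}\label{lem:label}
If $|X|<m$, the relation on $\triangle X$ does not depend on the labeling.
\end{lemma}

\begin{proof}
First let $\ell$ and $\ell'$ differ at a single point $x$. Consider the menu $\ell(X)\cup\ell'(X)$, in which both $\ell(x)$ and $\ell'(x)$ have utility vector $x$. By RA and SP, these two alternatives are interchangeable in the planner's ranking of lotteries. Both $\ell(X)$ and $\ell'(X)$ span the menu, so by MICA the two labelings give the same relation.

Any labeling can be turned into any other by such changes. Give the points their target labels one at a time. If a target label is held by another point, first move that point to an unused label, which exists since $|X|<m$.
\end{proof}

Denote the relation by $\succcurlyeq_X$. For a full set with $|X|=m$, define $\succcurlyeq_X$ using one arbitrary labeling. MICA, Lemma \ref{lem:label} and Harsanyi's theorem give two properties, for full sets of size at most $m$.
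\begin{enumerate}
\item[(R)] If $X\subseteq Y$, then $\succcurlyeq_X$ is the restriction of $\succcurlyeq_Y$.
\item[(H)] $\succcurlyeq_X$ is represented by $x\mapsto\mu\cdot x$ for some strictly positive vector $\mu$, which may depend on $X$.
\end{enumerate}

\begin{lemma}\label{lem:key}
Let $m\geq5$. There is a strictly positive $\lambda^J\in\mathbb R^J$ such that $x\mapsto\lambda^J\cdot x$ represents $\succcurlyeq_X$ for every full $X$ with $|X|<m$. If the rule satisfies AN, the coordinates of $\lambda^J$ are equal.
\end{lemma}

\begin{proof}
\textit{Step 1: sets containing $\zero$ and $\one$.} For $x\in K$, let $f(x)$ be the utility of $x$ in the representation of $\succcurlyeq_{\{\zero,\one,x\}}$ that assigns $0$ to $\zero$ and $1$ to $\one$. Call a full set $X$ with $|X|\leq m$ \textit{regular} if $f$ represents $\succcurlyeq_X$. By (R), full subsets of regular sets are regular, and every $X\supseteq\{\zero,\one\}$ with $|X|\leq m$ is regular.

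For $x,y\in K$ and $t\in[0,1]$, apply (H) to the regular set $\{\zero,\one,x,y,tx+(1-t)y\}$. This gives $f(tx+(1-t)y)=tf(x)+(1-t)f(y)$. Hence $f(x)=\lambda^J\cdot x$ with $\lambda_i^J=f(e_i)$, and $f(e_i)>0$ by (H). Exchanging individuals $i$ and $j$ turns a menu with utility vectors $\zero,\one,e_i$ into one with vectors $\zero,\one,e_j$. So AN implies $f(e_i)=f(e_j)$.

\textit{Step 2: sets containing opposite vertices.} Let $v\in\{0,1\}^J$ and $\bar v:=\one-v$. We show that every $X\supseteq\{v,\bar v\}$ with $|X|\leq m$ is regular. All such sets are full. By symmetry we may assume $v\neq\one$, so that $f(v)<f(\one)$.

For any $x\in K$, the set $\{v,\bar v,\one,x\}$ is regular, being a full subset of $\{v,\bar v,\zero,\one,x\}$. For any $x,y\in K$, the sets $\{v,\bar v,\one,x\}$ and $\{v,\bar v,\one,y\}$ both contain $v$ and $\one$. By (R) and Lemma \ref{lem:glue}(a), their union is regular, and hence so is $\{v,\bar v,x,y\}$. This settles $|X|\leq4$. If $|X|\geq5$, then $X$ has at least three points other than $v$ and $\bar v$. The claim follows by induction on $|X|$, using (R) and Lemma \ref{lem:glue}(b).

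\textit{Step 3: sets containing one vertex.} Let $X$ be full with $|X|<m$, and suppose that it contains a vertex $v$. Then $X\cup\{\bar v\}$ is regular by Step 2, so $X$ is regular.

\textit{Step 4: all remaining sets.} Let $X$ be full with $|X|<m$. If $|X|\leq3$, then $X\cup\{\zero,\one\}$ is regular by Step 1, and we are done. So let $|X|\geq4$ and let $w$ represent $\succcurlyeq_X$. For $x\in X$, let $x'$ be the vertex obtained by rounding every coordinate of $x$ down to an integer. Coordinates equal to $0$ or $1$ do not change, so $X':=(X\setminus\{x\})\cup\{x'\}$ is full. It is regular by Step 3. Both $X$ and $X'$ are full subsets of $X\cup\{x'\}$, which has at most $m$ points. By (R), $\succcurlyeq_X$ and $\succcurlyeq_{X'}$ agree on $X\setminus\{x\}$, so $w\approx f$ on that set. As $x$ was arbitrary, $X$ is regular by Lemma \ref{lem:glue}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:menu} and Proposition \ref{prop:weights}(a)]
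Let the rule satisfy RA, SP, IIA and MICA, and take $\lambda$ from Lemma \ref{lem:key}. Consider a state with $S\neq A$. If nobody is concerned, SP gives total indifference. Otherwise, keep one alternative for each distinct vector $(u_i^{S,R}(a))_{i\in J(S,R)}$. The resulting set spans $S$ and is a labeling of a full set with fewer than $m$ points. By Lemma \ref{lem:key} and MICA, $W_\lambda^{S,R}$ represents $\ev{S,R}$ on this set. Alternatives with equal vectors are socially indifferent by SP, so it represents $\ev{S,R}$ on all of $S$.

Rescaling on a spanning subset gives the same utilities and the same concerned individuals. Therefore MICA and Harsanyi's theorem show that $\ev{A,R}$ is $\lambda$-admissible. Under AN the weights are equal, and we obtain (i) and (ii).

Conversely, let $m$ be arbitrary and let the rule have the stated form. RA and SP hold because all weights are positive. IIA is clear for $S\neq A$ and has no content for $S=A$. MICA is clear for $S\neq A$. If $B\neq A$ spans $A$, pick $a\in A\setminus B$. Then $a$ is dispensable, so $W_\lambda^{A,R}$ represents $\ev{A,R}$ on $B$, where it equals $W_\lambda^{B,R}$. This is MICA for $S=A$. Finally, (i) and (ii) imply AN.
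\end{proof}

\begin{lemma}\label{lem:dual}
Let $m\geq2$. A family $(\ev{A,R})_R$ is part of a rule satisfying the menu-contingent axioms if and only if it is part of a rule satisfying the setting-contingent axioms.
\end{lemma}

\begin{proof}
Start with a rule satisfying the menu-contingent axioms. Define a new rule by restricting $\ev{A,R}$ to each menu. It satisfies RA, SP, AN and MI. Suppose that $R$ and $R'$ agree on $B$ and that $B$ spans $A$ under both. By MICA and IIA, $\ev{A,R}$ and $\ev{A,R'}$ agree on $B$. This gives IICA.

Now start with a rule satisfying the setting-contingent axioms. For a state $(S,R)$, choose a profile $R^S$ that agrees with $R$ on $S$ and under which $S$ spans $A$. For instance, make every alternative outside $S$ a copy of one in $S$. Let the new rule evaluate $(S,R)$ by $\ev{S,R^S}$. By IICA, the choice of $R^S$ does not matter. The new rule therefore satisfies IIA, inherits RA, SP and AN, and evaluates $A$ as before. If $B$ spans $S$ under $R$, then $R^S$ is also a valid choice for $R^B$. So MICA follows from MI.
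\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:setting}]
MI says exactly that every evaluation is a restriction of $\ev{A,R}$. By Lemma \ref{lem:dual} and Theorem \ref{thm:menu}, the possible families $(\ev{A,R})_R$ are those that satisfy (ii). The ``if'' part of this argument does not use $m\geq5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
Let $w$ represent an admissible relation, so that $w\approx W^{A,R}$ on $A\setminus\{a\}$ for all $a\in D(R)$. Apply Lemma \ref{lem:glue}(b) in the first case and Lemma \ref{lem:glue}(a) in the second. The same argument works for $W_\lambda$ and $\lambda$-admissibility.
\end{proof}

\section{}\label{app:B}

Here we prove Theorem \ref{thm:threshold} and Proposition \ref{prop:weights}(b). Both reduce to counting admissible relations.

\begin{lemma}\label{lem:unique}
Let $m\geq\tau(n)$ and let $\lambda$ be a weight system. If $n=4$ and $m=10$, assume that all weights are equal. Then every relation that is $\lambda$-admissible at $R$ is represented by $W_\lambda^{A,R}$.
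\end{lemma}

\begin{proof}
Write $u(a):=(u_i^{A,R}(a))_{i\in N}$, $f:=W_\lambda^{A,R}$, $D:=D(R)$ and $E:=E(R)$. Let $w=\mu\cdot u$ represent a $\lambda$-admissible relation. Since $m\geq\tau(n)>2n$, the set $D$ is non-empty, and so $w\approx f$ on $E$. By the proof of Proposition \ref{prop:adm}, we may assume $|D|\leq2$. Then $3\leq m-2\leq|E|\leq2n$, which leaves only $n\leq4$.

The vectors of three essential alternatives are never collinear. Otherwise one would lie on the segment between the other two, and that alternative would be nobody's unique best or unique worst. Hence the affine hull of $u(E)$ has dimension at least two. If $n=2$, this hull is $\mathbb R^2$, and $w\approx f$ on $E$ implies $w\approx f$ on $A$.

If $n\in\{3,4\}$, we must have $m=2n+2$, $|D|=2$ and $|E|=2n$. So every individual has a unique best and a unique worst alternative, and these $2n$ alternatives are distinct. By Lemma \ref{lem:glue}(a), we may assume that $f$ is constant on $E$. Then $w$ is constant on $E$ too. If $n=3$, the positive vectors $\mu$ and $\lambda^N$ are normal to the same plane and hence proportional.

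Let $n=4$, so that $m=10$ and we can take $\lambda^N=\one$. Number the individuals so that
\[
p:=\mu_1-\mu_2,\qquad q:=\mu_2-\mu_3,\qquad r:=\mu_3-\mu_4
\]
are non-negative. Let $y$ be the vector of Individual 1's best alternative minus that of her worst. Define $z$ in the same way for Individual 4. Then $y_1=z_4=1$. All other coordinates of $y$ and $z$ are at most some $\theta<1$ in absolute value, because no alternative is extreme for two individuals. Both $y$ and $z$ are orthogonal to $\one$ and to $\mu$. The equations $(\mu-\mu_3\one)\cdot y=0$ and $(\mu-\mu_2\one)\cdot z=0$ give
\[
p+q=-qy_2+ry_4\leq\theta(q+r),\qquad q+r=pz_1-qz_3\leq\theta(p+q).
\]
Therefore $p=q=r=0$, and $\mu$ is proportional to $\one$.
\end{proof}

\begin{lemma}\label{lem:many}
If $m<\tau(n)$, there is a profile $R$ with an admissible relation that is not represented by $W^{A,R}$. If $n=4$ and $m=10$, the same holds for $\lambda$-admissibility and $W_\lambda^{A,R}$, for some weight system $\lambda$.
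\end{lemma}

\begin{proof}
\textit{Case 1: $m\leq2n$.} This case goes back to \citet[Proposition 2]{ps2026}. If $m=2$, give Individuals 1 and 2 opposite strict preferences. If $m\geq3$, write $A=\{a_1,\dots,a_m\}$ and $a_{m+1}:=a_1$. Let each $i\leq\lceil m/2\rceil$ have utility $1$ for $a_{2i-1}$, utility $0$ for $a_{2i}$, and utility $1/2$ otherwise. In both cases let the others be indifferent. Nothing is dispensable, so all positive weights are admissible. Individuals 1 and 2 have different unique best alternatives. A large weight on one or on the other thus gives two different admissible relations.

\medskip
The other cases use a common construction. Take pairwise non-parallel unit vectors $g_1,\dots,g_n\in\mathbb R^2$. Define $L:\mathbb R^2\to\mathbb R^n$ by $L(y):=(g_i\cdot y)_{i\in N}$, and let $V$ be its two-dimensional image. Put $c:=\frac12\one$. Let $E$ consist of $2n$ alternatives with utility vectors
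\[
c\pm\tfrac12L(g_j),\qquad j\in N.
\]
Coordinate $i$ lies in $[0,1]$. It equals $1$ only at $c+\frac12L(g_i)$ and equals $0$ only at $c-\frac12L(g_i)$. We add alternatives with vectors in the open cube $(0,1)^n$. These are dispensable, and the members of $E$ are essential. Let $u(a)$ denote the vector of $a$, and let $\chi_a$ be the indicator function of $a$.

\medskip
\textit{Case 2: $m=2n+1$ and $n\geq3$.} Choose the $g_i$ with $\sum_ig_i\neq0$. Then $W^{A,R}$ is not constant on $E$. Take a small $h\neq0$ orthogonal to $V$, and add one alternative $a$ with $u(a)=c+h$. The weights $\one+h$ are positive, and
\[
(\one+h)\cdot u=W^{A,R}+h\cdot c+\|h\|^2\chi_a.
\]
This function represents an admissible relation. It is not a positive affine transformation of $W^{A,R}$, since the transformation is determined on $E$ and fails at $a$.

\medskip
\textit{Case 3: $m=2n+2$ and $n\geq4$.} We choose the $g_i$ and a strictly positive vector $\nu$ with $\sum_i\nu_ig_i=0$. For odd $n\geq5$, take the $n$th roots of unity and $\nu=\one$. For even $n\geq6$, take $\nu=\one$, the cube roots of unity, and the $(n-3)$th roots of unity rotated so that no two of the $n$ vectors are parallel. For $n=4$, take the cube roots of unity and any unit vector parallel to none of them. A suitable $\nu$ exists because the origin is interior to the triangle formed by the cube roots.

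Now $\nu$ is orthogonal to $V$. Since $n\geq4$, there is a small $h\neq0$ orthogonal to both $V$ and $\nu$. For small $\delta>0$, add alternatives $a$ and $b$ with
\[
u(a)=c+\delta\nu,\qquad u(b)=c+\delta\nu+h.
\]
The function $f:=\nu\cdot u$ is constant on $E$ and takes one common higher value at $a$ and $b$. The weights $\nu+h$ are positive, and
\[
w:=(\nu+h)\cdot u=f+h\cdot c+\|h\|^2\chi_b.
\]
So $w\approx f$ on $E\cup\{a\}$ and on $E\cup\{b\}$, but $w(b)>w(a)$ while $f(b)=f(a)$. For $n\geq5$ we have $f=W^{A,R}$. For $n=4$ we have $f=W_\lambda^{A,R}$ for any weight system with $\lambda^N=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The two utilitarian rules satisfy their respective axioms, by the ``if'' parts of Theorems \ref{thm:menu} and \ref{thm:setting}. If $m\geq\tau(n)$, then $m\geq5$, and uniqueness follows from these theorems and Lemma \ref{lem:unique}.

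If $m<\tau(n)$, take the profile and the relation from Lemma \ref{lem:many}. Evaluate $A$ by this relation at the profile and all its permutations, and by the rescaled sum at all other profiles. Condition (ii) holds. The ``if'' parts, which are valid for all $m$, extend this family to a rule satisfying either set of axioms. Neither extension is the corresponding utilitarian rule.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}(b)]
Sufficiency follows from part (a) and Lemma \ref{lem:unique}. For necessity, use the relation from Lemma \ref{lem:many} to evaluate $A$ at the given profile. In all other states use $W_\lambda$, with equal weights unless $(n,m)=(4,10)$. By part (a), this rule satisfies the four axioms. Menus with utility vectors $\zero,\one,e_i$ determine each $\lambda^J$ up to scale. So no weight system represents the rule in all states.
\end{proof}

\section{}\label{app:C}

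Here we prove Proposition \ref{prop:five}. It suffices to decide whether the menu-contingent axioms imply (i). If they do, the remaining arguments in Appendix \ref{app:A} give both theorems. Suppose instead that a rule satisfying these axioms violates (i) at $(S,R)$. By IIA, we can assume that $S$ spans $A$. By MICA, $\ev{A,R}$ is then not admissible, so Lemma \ref{lem:dual} shows that the conclusion of Theorem \ref{thm:setting} fails too. For $m=2$, condition (i) concerns only singletons and is trivial.

\medskip\noindent\textit{Two individuals.} Let $n=2$ and $m\in\{3,4\}$. We use the notation of Appendix \ref{app:A}. States with at most one concerned individual are settled by SP, so let $J=\{1,2\}$. We must show that $x_1+x_2$ represents $\succcurlyeq_X$ whenever $X$ is full and $|X|<m$.

By AN and Lemma \ref{lem:label}, the planner is indifferent on $\{e_1,e_2\}$. By (R) and (H), $x_1+x_2$ therefore represents the evaluation of every set of size at most $m$ that contains $e_1$ and $e_2$. The only other full set of size two is $\{\zero,\one\}$, where SP applies. It remains to treat $m=4$ and $|X|=3$. The three points meet all four sides of the square, so one of them is a vertex. If it is $e_1$ or $e_2$, apply (R) to $X\cup\{e_1,e_2\}$. Otherwise $X\cup\{\zero,\one\}$ has at most four points, and $\succcurlyeq_X$ is represented by the function $f$ defined in Step 1 of Lemma \ref{lem:key}. The set $\{\zero,\one,e_1,e_2\}$ gives $f(e_1)=1/2$. Then (H), applied to $\{\zero,\one,e_1,x\}$, gives $f(x)=(x_1+x_2)/2$.

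\medskip\noindent\textit{Three alternatives.} Let $n\geq3$ and $m=3$. In a two-element menu, the concerned individuals form at most two camps. Give weight $1/k$ to each member of a camp of size $k$. The planner is then indifferent whenever there is conflict, which violates (i) when two individuals oppose one.

Evaluate $A$ with the same weights if it is spanned by a pair, and by $W^{A,R}$ otherwise. Two different spanning pairs share one alternative, and their other two alternatives have the same utility vector. So the weights do not depend on the pair. This rule satisfies the menu-contingent axioms.

\medskip\noindent\textit{Four alternatives.} Let $n\geq3$ and $m=4$. For $z=(r,s,t)\in[0,1]^3$, let $T(z)$ be the triple of utility vectors
\[
a=(1,0,r),\qquad b=(s,1,0),\qquad c=(0,t,1).
\]
Write $W$ for the sum of coordinates, which takes the values $1+r$, $1+s$ and $1+t$. Put $Z:=[.7,.8]\times[.45,.55]\times[.2,.3]$, and let $\varphi(z)$ be the distance from $z$ to the complement of $Z$.

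Call a state with three alternatives \textit{special} if exactly three individuals are concerned and, in some order of the individuals and alternatives, its rescaled utility vectors are $T(z)$ with $z\in Z$. The values of $W$ identify $a$, $b$, $c$ and $z$. For a small $\varepsilon>0$, evaluate special states by
\[
w_z:=W+\varepsilon\varphi(z)\chi_a,
\]
and all other states with $S\neq A$ by $W^{S,R}$. These evaluations satisfy AN and IIA. They satisfy MICA among themselves, because no proper subset spans a special menu. Condition (i) fails when $z$ is interior to $Z$.

We claim that at each profile there are positive weights whose evaluation of $A$ agrees with the above on all proper spanning subsets. Making this choice once for each profile up to permutation then completes the rule. It also verifies SP in special states, since we can always arrange for a special menu to span $A$.

If no spanning triple is special, equal weights work. So let $T(z)$ be special and span $A$, and let $d\in[0,1]^3$ be the fourth vector. Replacing $a$, $b$ or $c$ by $d$ gives a spanning triple exactly when, respectively,
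\[
(d_1,d_2)=(1,0),\qquad(d_2,d_3)=(1,0),\qquad(d_3,d_1)=(1,0).
\]
These conditions exclude each other. Hence no pair spans $A$, and at most one other triple does.

Suppose that there is such a triple. Let $o$ be the point replaced, and let $p,q$ be the other two. Then $d=o+\theta e_j$ for some $\theta$, where $j=3,1,2$ for $o=a,b,c$. The second triple is $T(z')$, where $z'$ differs from $z$ by $\theta$ in one coordinate. Two of its three values of $W$ are unchanged, so it is special exactly when $z'\in Z$. As $\varphi$ vanishes outside $Z$, it is evaluated by $w_{z'}$ in either case.

For $y=(r,s,t)\in\{z,z'\}$, apply to $w_y$ the positive affine transformation that makes it equal to $W$ at $p$ and $q$. Its value at the remaining point of $T(y)$ then exceeds $W$ by
\[
\eta(y)=\varepsilon\varphi(y),\qquad
\eta(y)=-\frac{(s-t)\,\varepsilon\varphi(y)}{r-t+\varepsilon\varphi(y)},\qquad
\eta(y)=\frac{(s-t)\,\varepsilon\varphi(y)}{r-s+\varepsilon\varphi(y)}
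\]
for $o=a,b,c$, respectively. The difference in each denominator involves only coordinates common to $z$ and $z'$, so it is at least $.15$. Since $\varphi$ is bounded and Lipschitz, there is an absolute constant $C$ such that, for $\varepsilon\leq1$,
\[
|\eta(z)|\leq C\varepsilon,\qquad|\eta(z')-\eta(z)|\leq C\varepsilon|\theta|.
\]

The determinant of $p-o$, $q-o$ and $e_j$ has absolute value $1-t(1-s)$, $1-r(1-t)$ or $1-s(1-r)$, evaluated at $z$. Each is at least $.36$ on $Z$. So there is a unique affine function $\gamma$ on $\mathbb R^3$ with $\gamma(p)=\gamma(q)=0$ and $\gamma(o)=\eta(z)$ whose slope in direction $e_j$ is $(\eta(z')-\eta(z))/\theta$. Use slope $0$ if $\theta=0$. If there is no second triple, use $o=a$ and slope $0$. By Cramer's rule, the coefficients of $\gamma$ are bounded by an absolute constant times $\varepsilon$. For one sufficiently small $\varepsilon$, the function $W+\gamma$ therefore has positive weights at every such profile. By construction it represents the prescribed evaluation on each spanning triple. This proves the claim and Proposition \ref{prop:five}. \qed

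\end{appendices}

\end{document}
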